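\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{vdef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Tr{Tr}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\OO{\mathcal{O}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\RR{\mathcal{R}}
\def\X{\mathcal{X}}
\def\g{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\On{\Omega_{naive}}

\title{Cohomology of Courant algebroids with arbitrary anchor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the standard cohomology $H^\bullet_{std}(E)$ of a Courant algebroid $E$ with no assumption on its anchor. It is computed by a model built from a derived version of the naive complex and one transgression class of degree $3$. The derived naive cohomology agrees with $H^\bullet_{std}$ over every open set if and only if $E$ is transitive on a dense set. For anchors of corank at most one, we determine exactly when the same holds for the original naive cohomology of Sti\'enon and Xu. We also show that the formula of Ginot and Gr\"utzmann for a split base is incorrect: the naive cohomology algebra and the transgression homomorphism do not determine $H^\bullet_{std}(E)$. For generalized exact Courant algebroids with split base and closed leaves, the higher differential $d_{2k+1}$, $k\ge2$, first appears when the leaves have dimension $2k+3$.
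\end{abstract}

\section{Introduction}
This paper is about the cohomology of Courant algebroids whose anchor need not have constant rank. Courant algebroids were defined by Liu, Weinstein and Xu~\cite{LWX}. Roytenberg~\cite{Roy} encoded a Courant algebroid $E\to M$ in a cubic Hamiltonian on a graded symplectic manifold. The Hamiltonian vector field $Q$ is a differential, and its cohomology is the standard cohomology $H^\bullet_{std}(E)$.

Sti\'enon and Xu~\cite{SX} singled out a much smaller subcomplex, made of sections of $\Lambda^\bullet\ker\rho$, where $\rho$ is the anchor. They conjectured that the resulting map $\phi:H^\bullet_{naive}(E)\to H^\bullet_{std}(E)$ is bijective when $\rho$ is onto. Ginot and Gr\"utzmann~\cite{GG} proved this; see~\cite{Cai} for an algebraic extension. They then considered a \emph{split base}, meaning $M=L\times N$ and $\im\rho=TL\times N$. They obtained a spectral sequence and a transgression homomorphism $T_3:\X(N)\to H^3_{naive}(E)$, and stated the formula
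\begin{equation}\label{eq:GG}
H^n_{std}(E)\cong\bigoplus_{i+2q=n}H^i_{naive}(E)/(T_3)\otimes S^q(\ker T_3),
\end{equation}
where $(T_3)$ is the ideal generated by the image of $T_3$. The most general result known to us is due to Cai, Chen and Xiang~\cite{CCX}. For $\rho$ of constant rank, they construct a minimal model and a spectral sequence from the ample Lie algebroid of~\cite{CSX}, the normal bundle of the foliation and a class of degree $3$.

\smallskip
Our main result removes the hypothesis on the rank. For any $E$, the quotient $\A=\Gamma(E)/\rho^*\Omega^1(M)$ is a Lie--Rinehart algebra, and it acts on $\RR=\ker\rho^*\subset\Omega^1(M)$. The naive complex consists of the alternating forms on $\A$. Replacing $\A$ by a resolution gives the \emph{derived naive cohomology} $\HH^\bullet(\A)$. We define a transgression class $[T]\in\HH^3(\A;\RR)$ and prove that $\A$ and $[T]$ determine the algebra $H^\bullet_{std}(E)$, through an explicit model; see Theorem~\ref{thm:main}. This yields a spectral sequence for every Courant algebroid. It also yields a derived form of the Sti\'enon--Xu conjecture together with its converse: $\HH^\bullet(\A)\to H^\bullet_{std}(E)$ is bijective over all open sets exactly when $\rho$ is onto on a dense set, see Corollary~\ref{c:SX}.

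The theorem uses a resolution, and it uses cochains rather than cohomology classes. Neither can be avoided. Example~\ref{e:derived} gives two Courant algebroids with the same naive complex, with $\RR=0$, and with different standard cohomology. Theorem~\ref{thm:counter} gives two Courant algebroids with split base, with the same algebra $H^\bullet_{naive}$ and the same $T_3$, and with different standard cohomology. So~\eqref{eq:GG} is false, and no formula in these two invariants can replace it. The transitive case of~\cite{GG} is not affected. Theorem~\ref{thm:sharp} gives the optimal dimension bound for the higher differentials, for generalized exact Courant algebroids with closed leaves.

Finally we return to the original map $\phi$. When $\rho$ has corank at most one, we prove that $\phi$ is bijective over all open sets if and only if the rank drops transversally and a certain residue has no nonzero integer eigenvalue; see Theorem~\ref{thm:corank}. No analyticity or finite order assumption is made. In higher corank we have such a characterization for the derived map only, and we leave the one for $\phi$ open.

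\smallskip
Several ideas are borrowed. Resolutions of Lie--Rinehart algebras are due to Laurent-Gengoux and Louis~\cite{LL}, following~\cite{LLS}. Our model is an extension by a representation up to homotopy~\cite{AC}, as in Sheng--Zhu~\cite{SZ}; it is an analogue of a two-stage Postnikov tower. The higher differentials of Section~\ref{s:split} are Massey products of the type that Atiyah and Segal~\cite{AS} found, and showed to be nonzero, in twisted de Rham cohomology. The residue condition resembles Deligne's for logarithmic connections~\cite{Del}.

Section~\ref{s:defn} recalls the standard complex and Section~\ref{s:naive} treats the naive complex and its derived version. The main theorem is proved in Section~\ref{s:main}. Section~\ref{s:split} deals with split bases and Section~\ref{s:corank} with corank one. The appendix contains the graded geometry that we need in infinite rank.

\section{Courant algebroids and their cohomology}\label{s:defn}
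We write $\OO=C^\infty(M)$. Unless otherwise stated, modules and $\Hom$ are over $\OO$.

\begin{vdef}
A \emph{Courant algebroid} is a pseudo-Euclidean vector bundle $E\to M$ with a bundle map $\rho:E\to TM$ and a bracket on $\Gamma(E)$, such that $[e,\cdot]$ is a derivation of the bracket and
\begin{gather*}
[e,fe']=f[e,e']+(\rho(e)f)e',\qquad [e,e']+[e',e]=\rho^*d\langle e,e'\rangle,\\
\rho(e)\langle e',e'\rangle=2\langle[e,e'],e'\rangle .
\end{gather*}
It is \emph{regular} if $\rho$ has constant rank, \emph{transitive} if $\rho$ is onto, and \emph{generically transitive} if $\rho$ is onto on a dense set.
\end{vdef}

The anchor preserves brackets, and $\rho\rho^*=0$. We put $\F=\rho(\Gamma(E))\subset\X(M)$.

We recall the description of the standard complex from~\cite{Roy}. A metric connection $\nabla$ identifies the functions on the minimal symplectic realization of $E[1]$ with $\C(E)=\Gamma(\Lambda E\otimes STM)$. Sections of $E$ have degree $1$, and a vector field $X$ gives an element $\hat X$ of degree $2$. The Poisson bracket has degree $-2$, and
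$$\{e,e'\}=\langle e,e'\rangle,\qquad\{\hat X,f\}=Xf,\qquad\{\hat X,e\}=\nabla_Xe.$$
There is $H\in\C^3(E)$ such that $Q=\{H,\cdot\}$ satisfies $Q^2=0$, $\{Qe,f\}=\rho(e)f$ and $\{Qe,e'\}=[e,e']$. By definition $H^\bullet_{std}(E)=H^\bullet(\C(E),Q)$.

The \emph{symbol} of $b\in\C^2(E)$ is the vector field $s(b)=\{b,\cdot\}|_\OO$. The map $s$ preserves brackets and has kernel $\Gamma(\Lambda^2E)$. For $e\in\Gamma(E)$ and any $b$ we have
\begin{equation}\label{eq:cartan}
\{e,Qb\}=\{Qe,b\}-Q\{e,b\}.
\end{equation}
Apply this to $b\in\Gamma(E)$, and to $b=\hat X$ followed by $s$. We find $Qf=\rho^*df$ and $Qe=\widehat{\rho e}+\beta_e$, where $\beta_e\in\Gamma(\Lambda^2E)$ is given by
\begin{equation}\label{eq:Qe}
\beta_e(e_1,e_2)=\rho(e_1)\langle e,e_2\rangle-\rho(e_2)\langle e,e_1\rangle-\big\langle e,[e_1,e_2]-\rho^*\langle\nabla e_1,e_2\rangle\big\rangle .
\end{equation}
Moreover, modulo $\Gamma(\Lambda^3E)$, $Q\hat X$ is a finite sum
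\begin{equation}\label{eq:QX}
Q\hat X\equiv\sum_ae_a\hat Y_a,\qquad\text{with}\quad\sum_a\langle e_a,e\rangle Y_a=[\rho e,X]+\rho\nabla_Xe .
\end{equation}

\section{Naive cohomology}\label{s:naive}
\subsection{The naive complex}
The naive complex $\On(E)$ consists of the sections of $\Lambda E$ that lie pointwise in $\Lambda\ker\rho$. Equivalently, these are the $\alpha\in\Gamma(\Lambda E)$ with $Q\alpha\in\Gamma(\Lambda E)$. It is a differential graded subalgebra of $\C(E)$, and its inclusion induces $\phi$. We put
$$K(E)=\C(E)/\On(E),$$
so that $\phi$ is bijective if and only if $K(E)$ is acyclic.

\begin{lem}\label{l:H2}
We have $H^0(K(E))=H^1(K(E))=0$. The symbol embeds $H^2(K(E))$ in $\{X\in\X(M):[\F,X]\subset\F\}/\F$.
\end{lem}
\begin{proof}
We have $K^0=0$, and if $Qe$ is naive then $\rho(e)=s(Qe)=0$. Let $b\in\C^2(E)$ with $Qb$ naive. Taking symbols in~\eqref{eq:cartan} gives $[\F,s(b)]\subset\F$. If $b$ is the sum of some $Qe$ and a naive form, then $s(b)\in\F$. Conversely, if $s(b)=\rho(e)$, then $b-Qe$ and its differential lie in $\Gamma(\Lambda E)$, so $b-Qe$ is naive.
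\end{proof}

Define $\A$ and $\RR$ by the exact sequence
$$0\to\RR\to\Omega^1(M)\xrightarrow{\rho^*}\Gamma(E)\to\A\to0 .$$
Since $[e,\rho^*\alpha]=\rho^*L_{\rho e}\alpha$, the bracket and the anchor descend to $\A$ and make it a Lie--Rinehart algebra over $\OO$. The module $\RR$ is the annihilator of $\F$, so it depends only on $\A$. The Lie derivative makes it an $\A$-module. The naive complex is the complex of alternating $\OO$-multilinear forms on $\A$.

Note that $\RR=0$ if and only if $E$ is generically transitive. Indeed, an element of $\RR$ vanishes wherever $\rho$ is onto. If $E$ is not generically transitive, then $\rho$ has constant positive corank on some open set, and $\RR$ contains nonzero forms supported there.

The naive complex forgets too much about $\A$, even when $\RR=0$.

\begin{ex}\label{e:derived}
On $M=S^2\times\R$, let $B$ be the product of $TS^2$ and the rank one Lie algebroid on $\R$ whose generator $e_0$ has anchor $t^2\partial_t$. Let $\xi$ be dual to $e_0$, let $\omega$ be an area form on $S^2$, and put $\eta=\xi\omega$. This closed form on $B$ is not exact, as one sees by restricting to $t=0$. On $B\oplus B^*$ consider the Hamiltonian $H_B$ of the double, and $H_B+\eta$. Both Courant algebroids are generically transitive, and both have naive complex $(\Gamma(\Lambda B^*),d_B)$. In particular $H^2_{naive}=\R\omega$.

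Modulo $\F$, a vector field is $(h_0+th_1)\partial_t$ with $h_i\in C^\infty(S^2)$. It normalizes $\F$ exactly when $h_0=0$ and $h_1$ is constant. The field $t\partial_t$ lifts to a derivation of $B$ with $e_0\mapsto e_0$. Its Hamiltonian $b\in\C^2$ satisfies $\{H_B,b\}=0$ and $\{\eta,b\}=\eta$. By Lemma~\ref{l:H2}, $H^2(K)=\R b$ in both cases. The connecting map to $H^3_{naive}$ is zero for $H_B$ and injective for $H_B+\eta$. So $H^2_{std}$ has dimension $2$ in the first case and $1$ in the second.
\end{ex}

\subsection{Derived naive cohomology}
Fix a resolution $\pi:V\to\A$ by a Lie $\infty$-algebroid, with cochain algebra $(C(V),Q)$; see Appendix~\ref{app}.

\begin{vdef}
The \emph{derived naive cohomology} of $E$ is $\HH^\bullet(\A)=H^\bullet(C(V),Q)$. We also write $\HH^\bullet(\A;\RR)=H^\bullet(C(V;\RR),D)$.
\end{vdef}

Pulling forms back along $\pi$ gives a map $H^\bullet_{naive}(E)\to\HH^\bullet(\A)$. If $E$ is regular, then $\A$ is projective, we may take $V=\A$, and this map is bijective.

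\section{Geometric spectral sequence for arbitrary Courant algebroids}\label{s:main}
\subsection{The transgression class}
Let $\Psi:\C(E)\to C(V)$ be a morphism of graded $\OO$-algebras, and put $\Delta=\Psi Q-Q\Psi$. This is an odd derivation along $\Psi$, and $\Delta Q=-Q\Delta$. We call $\Psi$ a \emph{lift} if
\begin{itemize}
\item $\Psi(e)=\langle e,\sigma(\cdot)\rangle$ for a linear map $\sigma:V_1\to\Gamma(E)$ lifting $\pi$, and
\item $\Delta$ vanishes in degrees $0$ and $1$.
\end{itemize}
For a lift $\Psi$, the differential of $\omega\in C(V;\RR)$ is given, in the notation of~\eqref{eq:QX}, by
\begin{equation}\label{eq:D}
\langle D\omega,X\rangle=Q\langle\omega,X\rangle-\sum_a\Psi(e_a)\langle\omega,Y_a\rangle .
\end{equation}
Indeed, for $\omega\in\RR$ this is the formula for the Lie derivative, because $\RR$ annihilates $\F$. Both sides are continuous and obey the same Leibniz rule, so they agree for all $\omega$.

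\begin{prop}\label{p:T}
Lifts exist. For each lift there is a unique $T\in C^3(V;\RR)$ such that $\Delta b=\langle T,s(b)\rangle$ for all $b\in\C^2(E)$. It is a cocycle, and its class does not depend on the lift.
\end{prop}
\begin{proof}
Since $V_1$ is projective, $\sigma$ exists. Define $\Psi$ using $\sigma$ and $\Psi(\hat X)=\langle g,X\rangle$, with $g\in C^2(V;\Omega^1(M))$. The anchors agree, so $\Delta$ vanishes on $\OO$. Hence $\Delta e=\langle\zeta,e\rangle$ for some $\zeta\in C^2(V;\Gamma(E))$. For $g=0$, formula~\eqref{eq:Qe} gives
$$\zeta(u)=\pm\sigma\partial u,\qquad\zeta(v,w)=\sigma[v,w]-[\sigma v,\sigma w]+\rho^*\langle\nabla\sigma v,\sigma w\rangle$$
for $u\in V_2$ and $v,w\in V_1$. These values lie in $\rho^*\Omega^1(M)$. A general $g$ adds $\rho^*g$ to $\zeta$. As $(SV)_2$ is projective, we can choose $g$ so that $\zeta=0$. This gives a lift.

For a lift, $\Delta$ is $\OO$-linear and kills $\Gamma(\Lambda E)$. So $\Delta b=\langle T,s(b)\rangle$ for a unique $T\in C^3(V;\Omega^1(M))$. We have $\langle T,\rho e\rangle=\Delta Qe=-Q\Delta e=0$, so $T$ takes values in $\RR$. By~\eqref{eq:QX} and~\eqref{eq:D}, the identity $\Delta Q\hat X=-Q\Delta\hat X$ says that $DT=0$.

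Two lifts with the same $\sigma$ differ on $\C^2(E)$ by $b\mapsto\langle\omega,s(b)\rangle$. Taking $b=Qe$ shows that $\omega\in C^2(V;\RR)$. By~\eqref{eq:D}, the two cocycles differ by $D\omega$.

Any other choice of $\sigma$ is $\sigma+\rho^*h$ with $h:V_1\to\Omega^1(M)$. Define morphisms $\Psi_u$, $0\le u\le1$, by $\Psi_0=\Psi$ and by
$$\dot\Psi_u=Q\kappa_u+\kappa_uQ\quad\text{on $\Gamma(E)$ and on the elements $\hat X$.}$$
Here $\kappa_u$ is the derivation of degree $-1$ along $\Psi_u$ that kills $\OO$ and $\Gamma(E)$ and sends $\hat X$ to $\langle h,X\rangle$. The system is triangular and is solved by integration. In degree $1$ it gives $\sigma_u=\sigma+u\rho^*h$, so $\Delta_u$ vanishes on $\OO$. By the Leibniz rule the equation then holds in degrees $\le2$, whence $\dot\Delta_u=0$, and so $\Delta_u=0$, in degree $1$. The Leibniz rule now extends the equation to degree $3$, whence $\dot\Delta_u=0$ in degree $2$. Thus $\Psi_1$ is a lift for $\sigma+\rho^*h$ with the same cocycle $T$.
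\end{proof}

We call $[T]\in\HH^3(\A;\RR)$ the \emph{transgression class} of $E$.

\subsection{The model and its spectral sequence}
Fix a projective resolution $\epsilon:P\to\RR$ of the $\OO$-module $\RR$, and a differential $D$ on $C(V;P)$ as in Lemma~\ref{l:rep}. These choices involve only $\A$. Let $W=V\oplus P[2]$, with $P_i$ in degree $i+2$. The algebra $C(W)$ is also graded by the polynomial degree $q$ in $P$, and its part with $q=0$ is $C(V)$.

An element $\omega\in C^n(V;P)$ acts by contraction as a $C(V)$-linear derivation $\iota_\omega$ of $C(W)$. It has degree $n-2$ and lowers $q$ by one. These derivations commute in the graded sense, and they separate the elements with $q=1$. The differential dual to $D$ is the unique derivation $Q_D$ of $C(W)$ that extends $Q$, preserves $q$ and satisfies
$$[Q_D,\iota_\omega]=\iota_{D\omega}.$$
Since $D^2=0$, we have $Q_D^2=0$. By Lemma~\ref{l:rep} there is a cocycle $\tilde T\in C^3(V;P)$ with $\epsilon\tilde T=T$. We set
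$$\M(\A,T)=\big(C(W),\ Q_D+\iota_{\tilde T}\big).$$
The differential squares to $\iota_{D\tilde T}=0$. For $\omega\in C^2(V;P)$, conjugation by $\exp\iota_\omega$ changes $\tilde T$ by $D\omega$. So, up to isomorphism, this differential graded algebra depends on $T$ only through its class.

\begin{thm}\label{thm:main}
For every Courant algebroid $E$ there is a quasi-isomorphism of differential graded algebras
$$\Phi:\C(E)\longrightarrow\M(\A,T),$$
which restricts on $\On(E)$ to the pull-back along $\pi$. In particular, the graded algebra $H^\bullet_{std}(E)$ is determined by the Lie--Rinehart algebra $\A$ and the class $[T]\in\HH^3(\A;\RR)$.
\end{thm}
\begin{proof}
Let $\Psi$ be a lift with cocycle $T$. For $X\in\X(M)$, define $\lambda_X\in P_0^*\subset C^2(W)$ by $\lambda_X(r)=\langle\epsilon r,X\rangle$. Then $\iota_\omega\lambda_X=\langle\epsilon\omega,X\rangle$, and $\lambda_X=0$ for $X\in\F$. Define a morphism of $\OO$-algebras by
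$$\Phi(e)=\Psi(e),\qquad\Phi(\hat X)=\Psi(\hat X)+\lambda_X .$$
Since $\lambda_{\rho e}=0$, it commutes with the differentials in degrees $0$ and $1$.

For homogeneous $\omega\in C(V;P)$, the relation $\epsilon D=D\epsilon$ and~\eqref{eq:D} give
$$(-1)^{|\omega|}\iota_\omega Q_D\lambda_X=Q\langle\epsilon\omega,X\rangle-\langle D\epsilon\omega,X\rangle=\sum_a\Psi(e_a)\,\iota_\omega\lambda_{Y_a}.$$
Hence $Q_D\lambda_X=\sum_a\Psi(e_a)\lambda_{Y_a}$. Therefore
$$\Phi Q\hat X=\Psi Q\hat X+\sum_a\Psi(e_a)\lambda_{Y_a}=Q\Psi\hat X+\langle T,X\rangle+Q_D\lambda_X=(Q_D+\iota_{\tilde T})\Phi\hat X .$$
So $\Phi$ is a chain map.

Now $\C(E)=C(V_E)$, where $V_E$ is the complex $\Omega^1(M)\to\Gamma(E)$ in degrees $2$ and $1$. Its homology is $\RR$ in degree $2$ and $\A$ in degree $1$. The linear part of the differential makes $W$ a complex with subcomplex $P[2]$ and quotient $V$. So $W$ has the same homology. The linear part $W\to V_E$ of $\Phi$ restricts to $\epsilon$ on $P_0$ and to $\sigma$ on $V_1$. It is thus a quasi-isomorphism, and Lemma~\ref{l:qis} concludes the proof.
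\end{proof}

Let $\N^q=\Hom(S^qP,\OO)$. This complex plays the role of the $q$-th symmetric power of the normal bundle. We write $\HH^i(\A;\N^q)$ for the $Q_D$-cohomology, in degree $i+2q$, of the part of $C(W)$ of polynomial degree $q$. Let $\psi:\HH^\bullet(\A)\to H^\bullet_{std}(E)$ be induced by the inclusion $C(V)\subset C(W)$ and by $\Phi$. Then $\phi$ factors through $\psi$.

\begin{cor}\label{c:SS}
For every Courant algebroid there is a convergent spectral sequence of algebras
$$E_2^{i,2q}=\HH^i(\A;\N^q)\ \Longrightarrow\ H^{i+2q}_{std}(E).$$
The odd rows vanish, and $d_3$ is the contraction with $[T]$. In particular there is an exact sequence
$$0\to\HH^2(\A)\xrightarrow{\psi}H^2_{std}(E)\to\Hom_\A(\RR,\OO)\xrightarrow{T_3}\HH^3(\A)\xrightarrow{\psi}H^3_{std}(E),$$
where $T_3(\lambda)=[\lambda\circ T]$.
\end{cor}
\begin{proof}
Filter $C(W)$ by the total degree minus $2q$. The filtration is multiplicative and is finite in each degree. The terms $Q_D$ and $\iota_{\tilde T}$ raise it by $1$ and by $3$. Finally, $E_2^{0,2}$ consists of the linear forms on $P_0$ that descend to $\RR$ and are $\A$-invariant.
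\end{proof}

If $E$ is regular, take $V=\A$ and $P=\RR$. Then $\N^q=\Gamma(S^q(TM/\im\rho))$, and we are back in the setting of~\cite{CCX}.

\begin{cor}\label{c:SX}
The map $\psi$ is bijective for $E|_U$, for every open $U\subset M$, if and only if $E$ is generically transitive. In that case the algebra $H^\bullet_{std}(E)\cong\HH^\bullet(\A)$ depends only on $\A$.
\end{cor}
\begin{proof}
If $E$ is generically transitive, so is each $E|_U$. Then $\RR=0$, and we take $P=0$ in Theorem~\ref{thm:main}. Otherwise $\rho$ has constant positive corank on some open set. A foliation chart $U=L\times N$ in this set is a split base with $\dim N>0$. Over $U$ we have $\Hom_\A(\RR,\OO)=\X(N)\ne0$. By Corollary~\ref{c:SS}, $\psi$ fails to be onto in degree $2$ or fails to be injective in degree $3$.
\end{proof}

\begin{ex}
The converse needs all open sets. Let $M$ be the mapping torus of a matrix in $SL_2(\mathbb Z)$ with eigenvalues $e^{\pm\mu}$, $\mu>0$. It has a frame $X,Y,Z$ with $[X,Y]=-\mu Y$, $[X,Z]=\mu Z$ and $[Y,Z]=0$. Here $X$ projects to $\partial_s$ on the base circle, and $Y,Z$ are the eigendirections in the fibres. Let $F$ be spanned by $X$ and $Y$, and let $E=F\oplus F^*$.

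We use a classical small divisor argument (compare~\cite{EN}). The slope of $Y$ is a quadratic irrational, so $Y$ is bijective on the smooth functions with zero mean on each fibre. The complex computing $H^\bullet(F;S^q(TM/F))$ therefore reduces to the two operators $\partial_s+q\mu$ and $\partial_s+(q+1)\mu$ on $C^\infty(S^1)$. They are invertible for $q\ge1$. By Corollary~\ref{c:SS}, $\phi=\psi$ is bijective, although $E$ is nowhere transitive.
\end{ex}

\section{Generalized exact Courant algebroids with split base}\label{s:split}
Let $L$ be a closed connected manifold, and let $\eta$ be a family of closed $3$-forms on $L$, depending smoothly on a point of a manifold $N$. As in~\cite{GG}, it defines a generalized exact Courant algebroid $E=(TL\oplus T^*L)\times N$ over $L\times N$, with Hamiltonian $H_L+\eta$. The subalgebra
$$\M=C^\infty(N,\Omega(L))\otimes_{C^\infty(N)}\Gamma(STN)$$
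of $\C(E)$ is stable under $Q$. We have $Q=d_L$ on forms and $Q\hat X=-X(\eta)$ for $X\in\X(N)$. The inclusion is a quasi-isomorphism by Lemma~\ref{l:qis}. This is the model of Theorem~\ref{thm:main}, with $T=-d_N\eta$, and the spectral sequence is that of the filtration by form degree. By Hodge theory,
$$E_3^{i,2q}=H^i(L)\otimes\Gamma(S^qTN).$$

If $\tau$ is a closed $3$-form on $L$, we write $E(L,\tau)$ for the case $N=\R$, $\eta=-t\tau$. Then $\M=C^\infty(\R,\Omega(L))[p]$ and $Qp=\tau$. Also $H^\bullet_{naive}=H^\bullet(L)\otimes C^\infty(\R)$ and $T_3(\partial_t)=[\tau]$.

\begin{thm}\label{thm:counter}
Formula~\eqref{eq:GG} fails for $E(\mathbb T^3,\mathrm{vol})$. Moreover, there are Courant algebroids $E'$ and $E''$ with split base, and an isomorphism of algebras $H^\bullet_{naive}(E')\cong H^\bullet_{naive}(E'')$ matching their transgression homomorphisms, such that
$$H^n_{std}(E')=0\ \text{ for all $n\ge5$},\qquad H^n_{std}(E'')\ne0\ \text{ for all odd $n$}.$$
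\end{thm}
\begin{proof}
Suppose that $a$ is a closed, non-exact $1$-form on $L$ with $a\tau=0$. Then each $ap^k$ is a cocycle. It is not exact, because the coefficient of $p^k$ in a coboundary of degree $2k+1$ is exact on $L$. So $H_{std}^n(E(L,\tau))\ne0$ for all odd $n$. This applies to $(\mathbb T^3,\mathrm{vol})$. There $\ker T_3=0$, so~\eqref{eq:GG} would give zero for $n>3$.

Let $L'$ be the unit sphere bundle of an oriented rank $4$ bundle over $S^1\times S^3$ with nonzero Euler class. For instance, pull back $TS^4$ by a map of degree one. There is a quasi-isomorphism $\Lambda(a,\tau,\alpha)\to\Omega(L')$, with generators of degrees $1,3,3$, with $a$ and $\tau$ closed, and with $d\alpha=\tau a$. The cohomology has the basis $1,a,\tau,a\alpha,\tau\alpha,a\tau\alpha$. The only nonzero products in positive degrees are those giving Poincar\'e duality. So it is isomorphic, as an algebra, to the cohomology of
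$$L''=(S^1\times S^6)\,\#\,(S^3\times S^4).$$
Let $\tau''$ represent the image of $[\tau]$, and put $E'=E(L',\tau)$ and $E''=E(L'',\tau'')$.

On $L''$ we can represent the generators of $H^1$ and $H^3$ by forms with disjoint supports. The first paragraph then applies to $E''$. For $E'$, filtering by the degree in $p$ shows that $\M$ is quasi-isomorphic to $C^\infty(\R)\otimes\Lambda(a,\tau,\alpha)[p]$. The element $\alpha'=\alpha-pa$ is closed, and $\Lambda(\tau)[p]$ has cohomology $\R$. Hence $H^\bullet_{std}(E')=C^\infty(\R)\otimes\Lambda(a,\alpha')$, which vanishes above degree $4$.
\end{proof}

\begin{rem}
The argument for~\eqref{eq:GG} in~\cite{GG} overlooks that $(E_3,d_3)$ is a Koszul complex. Its cohomology can contain further classes, such as $ap^k$ above, and these can support higher differentials.
\end{rem}

\begin{thm}\label{thm:sharp}
Let $k\ge2$. If $\dim L<2k+3$, then $d_{2k+1}=0$ for all $N$ and $\eta$. In particular the spectral sequence degenerates at $E_4$ when $\dim L\le6$. Conversely, there are a closed connected manifold $L$ of dimension $2k+3$ and a closed $3$-form $\tau$ such that $d_{2k+1}\ne0$ for $E(L,\tau)$.
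\end{thm}
\begin{proof}
Let $n=\dim L\le2k+2$. Choose closed forms $\omega_j$ giving a basis of $H^3(L)$, and write $\eta=\sum f_j\omega_j+d_L\beta$ with $f_j$ and $\beta$ smooth on $N$. The substitution $\hat X\mapsto\hat X+X(\beta)$ preserves the filtration, so we may assume $\beta=0$. Then $Q=d_L+\sum\omega_j\partial_j$, where $\partial_j$ is the $C^\infty(N)$-linear derivation $\hat X\mapsto-Xf_j$ of $\Gamma(STN)$.

If $y\in E_3^{0,2q}$ and $d_3y=0$, then all $\partial_jy$ vanish, and $y$ is a $Q$-cocycle. So $d_{2k+1}$ vanishes on the column $i=0$. On the other columns it lands in form degree $\ge n$. We may therefore assume that $L$ is oriented and that the target has form degree $n$. An element of the image is represented by $\sum\omega_j\partial_jz$, with $z$ of form degree $n-3$. Choose closed forms $\omega^j$ with $\int_L\omega_i\omega^j=\delta_i^j$, and put $z'=\sum\omega^j\int_L\omega_jz$. Then $d_Lz'=0$, and $\sum\omega_j\partial_jz'$ has the same integral over $L$ as $\sum\omega_j\partial_jz$. So our element lies in the image of $d_3$, and it is zero on the later pages.

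For the converse, consider the minimal Sullivan algebra over $\mathbb Q$ with generators $\tau$ of degree $3$ and $a_i,b_i$ of degree $2i+1$, $0\le i<k$. The differential is
$$d\tau=0,\qquad da_i=\tau a_{i-1},\qquad db_i=\tau b_{i-1},$$
with $a_{-1}=b_{-1}=0$. It preserves the number of $a$'s and the number of $b$'s in a monomial, and $d(a_ib_j)=\tau a_{i-1}b_j+\tau a_ib_{j-1}$. Consider the linear form that sends $\tau a_ib_j$ to $(-1)^j$ when $i+j=k-1$, and kills all other monomials. It vanishes on coboundaries. So the cocycle $\tau a_{k-1}b_0$, of degree $2k+3$, is not exact.

Every minimal algebra of finite type is the model of a nilpotent space~\cite{Sul}. The rational homology of a space is spanned by images of fundamental classes of closed oriented manifolds~\cite{Thom}. So there are a closed connected oriented $L$ of dimension $2k+3$ and a morphism from our algebra to $\Omega(L)$ with $\int_L\tau a_{k-1}b_0\ne0$.

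In the model of $E(L,\tau)$, write $p^{[j]}=p^j/j!$, with $p^{[-1]}=0$. A telescoping sum gives
$$y=\sum_{i=0}^{k-1}(-1)^ia_ip^{[k-i]},\qquad Qy=(-1)^{k-1}\tau a_{k-1}.$$
So $y$ defines a class in $E_{2k+1}^{1,2k}$. If $d_{2k+1}$ killed it, we would have $\tau a_{k-1}=Qz$ for some $z=\sum_{j<k}z_jp^{[j]}$ of degree $2k+1$. Define $\ell(\sum_{j<k}w_jp^{[j]})=\sum_{j<k}\int_Lw_jb_j$. By Stokes' theorem,
$$\ell(Qz)=\sum_{j<k}\int_L(dz_j\,b_j-z_j\tau b_{j-1})=0 .$$
But $\ell(\tau a_{k-1})\ne0$, a contradiction.
\end{proof}

\section{Courant algebroids of corank at most one}\label{s:corank}
Let $x\in M$ be a point where $\rho$ has corank one. The quotient $\g_x=\ker\rho_x/\im\rho_x^*$ is a quadratic Lie algebra. If $\rho(e)$ vanishes at $x$, its linearization acts on the line $T_xM/\im\rho_x$ by a scalar. This defines a character $\langle\theta_x,\cdot\rangle$ of $\g_x$. The element $\theta_x\in\g_x$ is central, and we shall see that it is isotropic.

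\begin{vdef}
The point $x$ is \emph{simple} if $\theta_x\ne0$. In that case let $\kk_x=\theta_x^\perp/\R\theta_x$, and choose $e_0\in\g_x$ with $\langle\theta_x,e_0\rangle=1$. The \emph{residue} at $x$ is the endomorphism of the Lie algebra cohomology $H^\bullet(\kk_x)$ induced by $\mathrm{ad}_{e_0}$.
\end{vdef}

Inner derivations act trivially on cohomology, so the residue does not depend on $e_0$.

\begin{thm}\label{thm:corank}
Assume that $\rho$ has corank at most one everywhere. The following are equivalent.
\begin{enumerate}
\item The map $\phi:H^\bullet_{naive}(E|_U)\to H^\bullet_{std}(E|_U)$ is bijective for every open $U\subset M$.
\item Every point where $\rho$ is not onto is simple, and its residue has no nonzero integer eigenvalue.
\end{enumerate}
\end{thm}

We first reduce to an interval. The complexes $K(E|_U)$ form a bounded below complex of fine sheaves. So (1) holds as soon as each point has arbitrarily small neighbourhoods on which $K$ is acyclic. At transitive points this is true by~\cite{GG}, or by Corollary~\ref{c:SX}.

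Near any other point we use the splitting theorem of~\cite{BBLM}: locally, $E$ is the product of the standard Courant algebroid of a ball $B$ in the leaf and a transverse Courant algebroid $E'$ whose anchor vanishes at the point. Here the base of $E'$ is an interval $I\ni0$. The naive complex of the product consists of the forms on $B$ with coefficients in $\On(E')$. By Lemma~\ref{l:qis}, its standard complex is quasi-isomorphic to the subalgebra of forms on $B$ with coefficients in $\C(E')$. The Poincar\'e lemma then gives $H^\bullet(K(E))\cong H^\bullet(K(E'))$. The pair $(\g_x,\theta_x)$ is the same for $E$ and $E'$.

So let $M=I$, with coordinate $t$, and trivialize $E\cong I\times\g$ isometrically. Put $p=\hat\partial_t$. Then $H=vp+c$, with $v:I\to\g$, $c:I\to\Lambda^3\g$ and $v(0)=0$. With primes denoting derivatives in $t$, we have $\theta=\theta_0=v'(0)$ and
\begin{equation}\label{eq:Q1}
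Q=p\,\iota_v+v\,\partial_t-(v'p+c')\,\partial_p+\{c,\cdot\}.
\end{equation}
The equation $Q^2t=0$ gives $\langle v,v\rangle=0$ and $\iota_vc=\pm v\wedge v'$. In particular $\theta$ is isotropic. The theorem now follows from the next two lemmas.

\begin{lem}\label{l:nonsimple}
If $v'(0)=0$, then $H^2(K(E))\ne0$ for small $I$.
\end{lem}
\begin{proof}
It suffices to find smooth maps $h:I\to\R$ and $\beta:I\to\Lambda^2\g$ such that
\begin{equation}\label{eq:hb}
h'v-hv'+\iota_v\beta=0
\end{equation}
and $h$ is not $O(|v|)$ near $0$. Indeed, $Q(hp+\beta)$ then lies in $\Gamma(\Lambda^3E)$ and is closed, so it is naive. Since $h\partial_t\notin\F$, Lemma~\ref{l:H2} shows that the class of $hp+\beta$ is nonzero.

Fix a Euclidean norm on $\g$, and a linear map $w\mapsto\bar w$ with $\langle\bar w,w\rangle=|w|^2$. The vector $h'v-hv'$ is orthogonal to $v$. So, where $v\ne0$, equation~\eqref{eq:hb} is solved by
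$$\beta=-\bar v\wedge(h'v-hv')/|v|^2 .$$
If $v=0$ near $0$, take $h=1$ and $\beta=0$. If $v=t^mu$ with $u(0)\ne0$ and $m\ge2$, take $h=t^{m-1}$. Then $\beta=t^{m-2}\bar u\wedge(u+tu')/|u|^2$ is smooth.

There remains the case where $v$ is flat at $0$ and has nonzero germ. Choose $t_n\to0$ such that $m_n=|v(t_n)|>0$ is the maximum of $|v|$ on $J_n=[-|t_n|,|t_n|]$. Call a sequence \emph{slow} if it is $O(m_n^{-\nu})$ for every $\nu>0$. By flatness, $1/|t_n|$ is slow. For $0<j<l$, the Landau--Kolmogorov inequality for sup norms on $J_n$ reads
$$\|v^{(j)}\|\le C_{j,l}\big(|t_n|^{-j}m_n+m_n^{1-j/l}\|v^{(l)}\|^{j/l}\big).$$
Taking $l$ large shows that each derivative of $v/m_n$ has slow norm on $J_n$. Hence there are intervals $I_n\subset J_n$, with endpoint $t_n$ and length at most $|t_n|/2$, such that $1/|I_n|$ is slow and $|v|\ge m_n/2$ on $I_n$. Passing to a subsequence, we may assume that they are disjoint.

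Let $\chi_n$ be a fixed bump function with maximum $1$, rescaled to have support in $I_n$. Put $h=\sum m_n^{1/2}\chi_n$. The formula for $\beta$ is linear in $h$ and homogeneous of degree $0$ in $v$. So on $I_n$ every derivative of $h$ and of $\beta$ is bounded by $m_n^{1/2}$ times a slow sequence, and tends to zero. Extended by zero, $h$ and $\beta$ are smooth on $I$. Finally, $h/|v|\ge m_n^{-1/2}$ at some point of $I_n$.
\end{proof}

\begin{lem}\label{l:simple}
If $v'(0)\ne0$ and $I$ is small, then $K(E)$ is acyclic if and only if the residue has no nonzero integer eigenvalue.
\end{lem}
\begin{proof}
\emph{Step 1: a smaller complex.} The orthogonal group is transitive on nonzero isotropic vectors. So we can choose the trivialization with $v=t\theta$. Then $\iota_\theta c=0$, so $c$ takes values in $\Lambda^3\theta^\perp$, and $\On=C^\infty(I,\Lambda\theta^\perp)$. The subalgebra $\C'=\On[p]$ is stable under $Q$. On it,
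$$Q=\theta\,(t\partial_t-p\partial_p)-c'\partial_p+d_t,\qquad\text{where } d_t=\{c(t),\cdot\}.$$
We have $\C(E)=\C'\oplus e_0\C'$. The element $\mu=Qe_0$ equals $tp+\gamma$ with $\gamma\in\On^2$, and it is not a zero divisor in $\C'$. Hence the ideal $e_0\C'\oplus\mu\C'$ is acyclic, and it meets $\On$ trivially. So $K(E)$ is quasi-isomorphic to
$$\bar K=\C'/(\mu\C'+\On).$$

For $k\in\mathbb Z$, let $\mathcal H_k=H^\bullet(\Lambda\theta^\perp,d_0-k\theta)$. This is the cohomology of the Lie algebra $\g/\R\theta=\kk\rtimes\R e_0$ with coefficients in a character. The complex is the cone of $L_{e_0}-k$ on the cochains of $\kk$. So $\mathcal H_k\ne0$ exactly when $k$ is an eigenvalue of the residue.

Let $\int$ denote the coefficient of a fixed top form in $\Lambda\theta^\perp$. For each $t$, the operators $\mathrm{ad}_e$ defined by $c(t)$ are skew and kill $\theta$. They are thus traceless on $\g/\R\theta$, which means that $\int\circ\,d_t=0$. Consequently $\int$ pairs $\mathcal H_k$ perfectly with $\mathcal H_{-k}$. The condition of the lemma is therefore that $\mathcal H_k=0$ for all $k\ge1$.

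Filter $\bar K$ by the degree in $p$. The graded pieces are $(\Lambda\theta^\perp p^k,\,d_0-k\theta)$, $k\ge1$. So the condition implies that $\bar K$ is acyclic. For the converse we must exclude cancellation between different values of $k$.

\emph{Step 2: cocycles and functionals.} Let $j\ge1$. Suppose that $c'=O(t^{j-1})$, and that $y\in\Lambda\theta^\perp$ satisfies $(d_0-j\theta)y=0$. Then
$$Q(yp^j)=(d_t-d_0)y\,p^j-jc'y\,p^{j-1}\ \in\ (tp)^j\On+(tp)^{j-1}\On .$$
As $tp\equiv-\gamma$ modulo $\mu$, the element $yp^j$ is a cocycle of $\bar K$.

Taylor expansion maps $\C'$ to the differential algebra $\Lambda\theta^\perp((t))[p,p^{-1}]$. There $\mu$ has the closed inverse $\sum_i(-\gamma)^i(tp)^{-i-1}$. This sum is finite, and its pole in $t$ has order at most $\dim\g$. Let $\Tr$ be $\int$ applied to the coefficient of $t^{-1}p^{-1}$. It vanishes on the image of each of the three terms of $Q$, so $\Tr\circ\,Q=0$.

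For $G=zp^{-j}$ with $z\in\On$, define
$$\ell_G(F)=\Tr(FG\mu^{-1}),\qquad F\in\C'.$$
This vanishes on $\mu\C'$, where no negative power of $t$ occurs. It vanishes on $\On$, where only powers $p^{-2},p^{-3},\dots$ occur. So $\ell_G$ is defined on $\bar K$. It kills coboundaries whenever $QG=O(t^{\dim\g})$. Finally,
\begin{equation}\label{eq:pair}
\ell_G(yp^j)=\int y\,z(0).
\end{equation}

\emph{Step 3: a nonzero class.} Assume $\mathcal H_k\ne0$ for some $k\ge1$. Suppose that $c'=t^{j-1}z$ with $z\in\On^3$; this is always so for $j=1$. The equation $Q^2p=0$ gives $Qc'=-\theta c'$, that is, $Qz=-j\theta z$. In particular $z(0)$ defines a class in $\mathcal H_{-j}$. Since $zc'=0$, we also get $Q(zp^{-j})=0$.

If $[z(0)]\ne0$, choose a cocycle $y$ for $d_0-j\theta$ with $\int y\,z(0)\ne0$. By Step 2 and~\eqref{eq:pair}, $yp^j$ is a nonzero class of $\bar K$.

If $z(0)=(d_0+j\theta)\beta$ with $\beta\in\Lambda^2\theta^\perp$, put $\tilde p=p+t^{j-1}\beta$. Then $Q\tilde p=-\theta\tilde p+O(t^j)$. The element $\tilde p$ is the lift of $\partial_t$ for a metric connection that preserves $\theta$. Trivialize $E$ by parallel transport from $0$. In the new trivialization $v=t\theta$ still holds, $d_0$ is unchanged, and $c'=O(t^j)$. We then repeat the argument with $j+1$.

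Either this process produces a nonzero class, or it reaches a trivialization with $c'=O(t^m)$, $m\ge\max(k,\dim\g)$. In the second case choose $y,z\in\Lambda\theta^\perp$, closed for $d_0-k\theta$ and $d_0+k\theta$ respectively, with $\int yz\ne0$. Then $Q(zp^{-k})=O(t^m)$. By Step 2 and~\eqref{eq:pair}, $yp^k$ is a nonzero class of $\bar K$.
\end{proof}

\begin{ex}
The eigenvalue condition is automatic if $\kk_x$ is zero or semisimple, or if its metric is definite. In the first two cases the residue vanishes, and in the last its eigenvalues are imaginary. So $\phi$ is bijective for $B\oplus B^*$, twisted by any closed $3$-form on $B$, when $B$ is the Lie algebroid of vector fields tangent to a smooth closed hypersurface.

Next let the Lie algebra $[e_0,e_1]=\lambda e_1$ act on $\R$ by $e_0\mapsto t\partial_t$ and $e_1\mapsto0$, and let $E$ be the double of the action Lie algebroid. Then $\kk_0$ is abelian of dimension $2$, and the residue has eigenvalues $0$ and $\pm\lambda$. So $\phi$ is bijective over all open sets if and only if $\lambda$ is not a nonzero integer. The derived map $\psi$ is bijective for every $\lambda$.
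\end{ex}

\appendix
\section{Graded geometry in infinite rank}\label{app}
Let $V=\bigoplus_{i\ge1}V_i$, where the $V_i$ are projective $\OO$-modules of arbitrary rank. Let $SV$ be its graded symmetric algebra over $\OO$. For a graded module $P$ put
$$C^n(V;P)=\prod_i\Hom\big((SV)_{n+i},P_i\big).$$
An ungraded module is placed in degree $0$. Then $C(V)=C(V;\OO)$ is a graded commutative algebra, and $C(V;P)$ is a module over it. When $V$ is free, $C(V)$ consists of formal series in the coordinates dual to a basis. We use the topology of pointwise convergence, and all derivations and morphisms are required to be continuous. As in finite rank, they are then determined by their values on $\OO$ and $V^*$. For instance, the $\OO$-linear derivations correspond to $\Hom(SV,V)$.

A \emph{Lie $\infty$-algebroid} structure on $V$ is a derivation $Q$ of $C(V)$ of degree $1$ with $Q^2=0$. This is dual to the description by brackets in~\cite{LL}. Elements of $\Hom(S^wV,\OO)$ are said to have \emph{weight} $w$. The part of $Q$ that preserves the weight is dual to a differential $\partial$ on $V$. The restriction of $Q$ to $\OO$ gives an anchor on $V_1$, and the Cartan formula gives a bracket on $V_1$. Likewise, a morphism $C(V')\to C(V)$ of differential graded $\OO$-algebras has a \emph{linear part} $V\to V'$, which is a chain map.

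\begin{lem}\label{l:qis}
If the linear part of a morphism is a quasi-isomorphism, then so is the morphism.
\end{lem}
\begin{proof}
A quasi-isomorphism of bounded below complexes of projective modules is a homotopy equivalence. In characteristic zero, so are its symmetric powers and their duals. Thus the morphism is a quasi-isomorphism on the graded pieces of the weight filtration. This filtration is finite in each degree.
\end{proof}

A \emph{resolution} of a Lie--Rinehart algebra $\A$ is a Lie $\infty$-algebroid $V$ with a linear map $\pi:V_1\to\A$ that preserves anchors and brackets and makes $(V,\partial)$ a projective resolution of $\A$.

\begin{thm}[Laurent-Gengoux--Louis~\cite{LL}]
Every free resolution of the $\OO$-module $\A$ underlies a resolution of the Lie--Rinehart algebra $\A$. Every other resolution admits a morphism to this one over $\A$, unique up to homotopy.
\end{thm}

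By Lemma~\ref{l:qis}, $H^\bullet(C(V),Q)$ is therefore independent of the resolution. If $\RR$ is an $\A$-module, $C(V;\RR)$ carries the Chevalley--Eilenberg differential $D$. It is determined by $(Dr)(v)=\pi(v)\cdot r$ and the Leibniz rule
\begin{equation}\label{eq:leib}
D(\alpha\omega)=(Q\alpha)\omega+(-1)^{|\alpha|}\alpha D\omega .
\end{equation}

\begin{lem}\label{l:rep}
Let $\epsilon:P\to\RR$ be a projective resolution of the $\OO$-module $\RR$. There is a differential $D$ on $C(V;P)$ that satisfies~\eqref{eq:leib}, has the differential $\partial$ of $P$ as its component $P\to P$, and commutes with $\epsilon$. The map $\epsilon:C(V;P)\to C(V;\RR)$ is a surjective quasi-isomorphism. In particular, cocycles lift to cocycles, and the class of the lift is determined by the class of the cocycle.
\end{lem}
\begin{proof}
Let $P'\subset P$ be the kernel of $\epsilon$; it is an acyclic complex. Projective modules admit connections, and $V_1\otimes P_0$ is projective. So there is a $V_1$-connection on $P$ that lifts the action on $\RR$. Together with $\partial$, it defines an operator $D$ with all the required properties except possibly $D^2=0$.

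The operator $D^2$ is $C(V)$-linear and $\epsilon D^2=0$. So it is given by an element of $\Hom(SV\otimes P,P')$. Let $F_n$ be its nonzero component on $(SV)_n\otimes P$ with $n$ minimal; then $n\ge1$. The identity $[D,D^2]=0$ gives $[\partial,F_n]=0$. The complex $\Hom((SV)_n\otimes P,P')$ is acyclic, so it contains an element $Y$ with $F_n=-[\partial,Y]$. Replacing $D$ by $D+Y$ keeps the other properties and increases $n$. These corrections converge, and the limit satisfies $D^2=0$.

The map $\epsilon$ is onto because $SV$ is projective. Its kernel $C(V;P')$ is complete for the filtration by the degree in $SV$, and the graded pieces are acyclic. So the kernel is acyclic.
\end{proof}

\end{document}
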